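\documentclass[11pt]{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{THM}{Theorem}
\newtheorem{THMs}{Theorem}[section]
\newtheorem{COR}{Corollary}
\newtheorem{LEM}{Lemma}
\newtheorem{CLA}{Claim}

\newcommand{\oC}{\overrightarrow{C}}
\newcommand{\iC}{\overleftarrow{C}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}
\title{A degree sum condition for long cycles in tough graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\emph{\textbf{Abstract}.}
Let $G$ be a $2$-connected $t$-tough graph of order $n$. Jung and Wittmann proved in 1999 that $G$ has a cycle of length at least $\min\{n,(t+1)\delta(G)+t\}$. For $t>1$, a degree sum form of their theorem has been missing, even for sums of two degrees. We prove such a form for every $t>0$ and every $k$ up to the connectivity of $G$: there is a cycle of length at least $\min\{n,\frac{t+1}{k+1}\sigma_{k+1}(G)+t\}$, where $\sigma_{k+1}(G)$ is the least degree sum of $k+1$ independent vertices. In fact, only the $\lceil t\rceil+1$ largest degrees in each independent set matter. The result extends to long cycles, and to sums of more than two degrees, the hamiltonicity conditions of Bauer, Broersma, van den Heuvel, and Veldman and of Sanka and Shan. It also gives a short proof of the theorem of Jung and Wittmann.

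\vspace{2mm}

\section{Introduction}

All graphs in this paper are finite and simple. For a graph $G$, we write $\delta(G)$ for its minimum degree, $\kappa(G)$ for its connectivity, and $c(G)$ for the length of a longest cycle. The degree of a vertex $v$ is $d(v)$. For $B\subseteq V(G)$, the subgraph induced by $B$ is $G[B]$, and $N(B)$ is the set of vertices outside $B$ that have a neighbor in $B$. If $H$ is a subgraph of $G$, then $N(H)$ means $N(V(H))$. We let $\sigma_k(G)$ be the least degree sum of an independent set of $k$ vertices, with $\sigma_k(G)=\infty$ if there is no such set. For integers $a\le b$, we put $[a,b]=\{a,\ldots,b\}$.

Let $t$ be a positive real number. Following Chv\'atal~\cite{Chv}, we call $G$ \emph{$t$-tough} if, whenever the deletion of a vertex set $S$ leaves $q\ge 2$ components, we have $|S|\ge tq$. In particular, a noncomplete $t$-tough graph has connectivity at least $2t$. Chv\'atal conjectured that some constant toughness forces a hamiltonian cycle. The constant cannot be less than $\frac94$~\cite{BBV}, and a recent preprint~\cite{Proof} proves the conjecture with the constant $10^{29}$. For smaller $t$, one asks how long a cycle a $t$-tough graph must contain. Bounds in terms of the order alone were obtained recently in~\cite{SV1,SV2,Shan2}. Our concern is with bounds in terms of degrees, which are surveyed in~\cite{BBS}.

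The first such bound is due to Dirac~\cite{Dirac}: a $2$-connected graph $G$ of order $n$ has $c(G)\ge\min\{n,2\delta(G)\}$. It has been strengthened in two directions. In the first, the minimum degree is replaced by the average degree of an independent set. The following theorem had been conjectured by Bondy.

\begin{THMs}[Fournier and Fraisse~\cite{FF}]\label{thm:FF}
If $G$ is a $k$-connected graph of order $n$ with $k\ge 2$, then $c(G)\ge \min\{n,\frac{2}{k+1}\sigma_{k+1}(G)\}$.
\end{THMs}

Yamashita~\cite{Yam} showed further that only the two largest degrees in each independent set of $\kappa(G)+1$ vertices need to be taken into account. In the second direction, toughness is used to increase the factor $2$.

\begin{THMs}[Jung and Wittmann~\cite{JW}]\label{thm:JW}
If $G$ is a $2$-connected $t$-tough graph of order $n$, then $c(G)\ge\min\{n,(t+1)\delta(G)+t\}$.
\end{THMs}

The problem we consider is whether the two strengthenings hold together, that is, whether the minimum degree in Theorem~\ref{thm:JW} can be replaced by an average as in Theorem~\ref{thm:FF}. Two special cases were known. One is the case of $t=1$ and two vertices.

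\begin{THMs}[Bauer and Schmeichel~\cite{BS}]\label{thm:BS}
If $G$ is a $1$-tough graph of order $n\ge3$, then $c(G)\ge\min\{n,\sigma_2(G)+2\}$.
\end{THMs}

The other is the case of two vertices and a spanning cycle. It was proved under a minimum degree condition by Bauer, Broersma, van den Heuvel, and Veldman~\cite{BBHV}, and with an additional term $t$ in the bound by Shan~\cite{Shan}.

\begin{THMs}[Sanka and Shan~\cite{SS}]\label{thm:SS}
A $t$-tough graph $G$ of order $n\ge 3$ with $\sigma_2(G)>\frac{2n}{t+1}-2$ is hamiltonian.
\end{THMs}

To our knowledge, no degree sum form of Theorem~\ref{thm:JW} was known for $t>1$. We solve the problem for all $t$ and all $k$, in the stronger form of Yamashita. Let $I$ be a set of vertices with degrees $d_1\ge d_2\ge\cdots\ge d_{|I|}$. For a real number $r$ with $1\le r<|I|$, define
$$
\Delta_r(I)=d_1+\cdots+d_{\lfloor r\rfloor}+(r-\lfloor r\rfloor)\,d_{\lfloor r\rfloor+1}.
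$$
When $r$ is an integer, this is the sum of the $r$ largest degrees in $I$. Note that a noncomplete $2$-connected $t$-tough graph $G$ satisfies
\begin{equation}\label{eqn:kappa}
\kappa(G)\ge\max\{2,2t\}\ge t+1 .
\end{equation}

\begin{THM}\label{main}
Let $t>0$, and let $G$ be a $2$-connected $t$-tough graph that is not hamiltonian. Then $G$ has an independent set $I$ of $\kappa(G)+1$ vertices with the following properties.
\begin{enumerate}[(a)]
\item $c(G)\ge \Delta_{t+1}(I)+t$.
\item If $t\ge 1$, then $c(G)\ge\Delta_2(I)+2$.
\end{enumerate}
\end{THM}

The ratio $\Delta_r(I)/r$ is at least the average degree of the vertices of $I$. That average is at least $\sigma_{k+1}(G)/(k+1)$ whenever $k+1\le |I|$. This gives the following.

\begin{COR}\label{cor}
Let $G$ be a $2$-connected $t$-tough graph of order $n$, and let $k\in[1,\kappa(G)]$. Then
$$
c(G)\ge\min\Big\{n,\ \frac{t+1}{k+1}\,\sigma_{k+1}(G)+t\Big\}.
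$$
In particular, $G$ is hamiltonian if $\sigma_{k+1}(G)>(k+1)\big(\frac{n}{t+1}-1\big)$.
\end{COR}

The case $k=1$ contains Theorem~\ref{thm:JW} and, for $2$-connected graphs, Theorem~\ref{thm:SS}. Theorem~\ref{main}(b) contains Theorem~\ref{thm:BS}. For a positive integer $t$, the case $k=t$ says that every $t$-tough graph of order $n\ge3$ satisfies $c(G)\ge\min\{n,\sigma_{t+1}(G)+t\}$.

The closest earlier result on longer degree sums is due to Ota~\cite{Ota}: a non-hamiltonian $k$-connected graph of order $n$, where $k\ge2$, has $\sigma_{m+1}(G)<n+m(m-1)$ for some $m\ge k$. Combined with the fact that an independent set in a noncomplete $t$-tough graph has at most $\frac n{t+1}$ vertices, this yields the last sentence of Corollary~\ref{cor} with an additive error of at most $(k+1)t$. It does not yield the bound on $c(G)$.

Both parts of Theorem~\ref{main} can hold with equality. For (a), take $K_{p,p+1}$ with $p\ge2$ and $t=\frac p{p+1}$. For (b), attach a pendant edge to each vertex of a triangle and add a vertex adjacent to all six vertices. The resulting graph is $1$-tough and has $\delta=2$ and $c=6$. We do not claim that (a) is best possible for $t>1$.

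The proof does not start from a longest cycle. We rank the connected vertex sets by their number of neighbors and take a cycle that meets as long an initial part of this ranking as possible. This cycle passes through pairwise remote sets with few neighbors, and we lengthen it inside each of them. Choosing a cycle according to what it leaves uncovered goes back to the work on $D_\lambda$-cycles by Veldman~\cite{Vel} and Bauer et al.~\cite{BBHV}, where the uncovered components are compared by their orders. The rerouting in Lemma~\ref{lem:segments} below, applied to initial segments together with the components attached to them, follows that work and the proof of Lemma~4 in~\cite{SS}. The new ingredients are the ranking and its use in lengthening the cycle.

Section 2 contains the definitions and three lemmas, and Theorem~\ref{main} is proved in Section 3.

\section{Preliminary results}

Let $G$ be a graph. A nonempty set $B\subseteq V(G)$ is \emph{connected} if $G[B]$ is connected. For such a set, let $\delta(B)=\min\{d(v):v\in B\}$, where the degrees are taken in $G$. Two vertex sets are \emph{remote} if they are disjoint and no edge joins them. The only outside result that we use is the following.

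\begin{LEM}[Erd\H{o}s and Gallai~\cite{EG}]\label{lem:EG}
Let $y$ and $z$ be distinct vertices of a $2$-connected graph $F$. If every other vertex has degree at least $h$ in $F$, then $F$ has a $(y,z)$-path of length at least $h$.
\end{LEM}

\begin{LEM}\label{lem:path}
Let $B$ be a connected set in $G$ such that $|N(B')|\ge|N(B)|$ for every connected set $B'\subseteq B$. Then any two distinct vertices $y,z\in N(B)$ are joined by a path that has at least $\max\{1,\delta(B)-|N(B)|+1\}$ internal vertices, all of them in $B$.
\end{LEM}

\begin{proof}
Let $F$ be obtained from $G[B\cup\{y,z\}]$ by adding the edge $yz$ if it is absent. Then $F$ is connected and has at least three vertices. Suppose that $w$ is a cutvertex of $F$. As $yz\in E(F)$, some component of $F-w$ contains neither $y$ nor $z$. Its vertex set $B'$ is a connected subset of $B$, and
$$
N(B')\subseteq\{w\}\cup\big(N(B)\setminus\{y,z\}\big).
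$$
Hence $|N(B')|<|N(B)|$, a contradiction. So $F$ is $2$-connected.

Every vertex of $B$ has degree at least $h:=\max\{2,\delta(B)-|N(B)|+2\}$ in $F$. By Lemma~\ref{lem:EG}, $F$ has a $(y,z)$-path of length at least $h$. Since $h\ge2$, this path avoids the edge $yz$, and so it is a path of $G$.
\end{proof}

Fix a linear order $\prec$ on the connected sets of $G$ such that $B\prec B'$ whenever
\begin{enumerate}[(O1)]
\item $|N(B)|<|N(B')|$, or
\item $|N(B)|=|N(B')|$ and $\delta(B)>\delta(B')$.
\end{enumerate}
The remaining ties are broken arbitrarily. For a nonempty set $U\subseteq V(G)$, let $\beta(U)$ be the first connected subset of $U$ in this order. By (O1), the set $\beta(U)$ satisfies the hypothesis of Lemma~\ref{lem:path}.

Each cycle $C$ is given an orientation. For $u,v\in V(C)$, the successor and predecessor of $u$ are $u^+$ and $u^-$. The path from $u$ to $v$ along the orientation is $u\oC v$, and the path from $u$ to $v$ against it is $u\iC v$. A \emph{segment} is a set of consecutive vertices of $C$. For $X\subseteq V(C)$, let $\cl X$ consist of $X$ and the vertices of all components of $G-V(C)$ that have a neighbor in $X$.

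From now on, let $G$ be $2$-connected and not hamiltonian. Choose a cycle $C$ of $G$ so that
\begin{enumerate}[(C1)]
\item $B_0:=\beta(V(G)\setminus V(C))$ is as late in the order $\prec$ as possible, and
\item subject to (C1), the component $H$ of $G-V(C)$ containing $B_0$ has as few vertices as possible.
\end{enumerate}
We call a vertex set \emph{bad} if it contains a connected set $B$ with $B\prec B_0$. By the definition of $B_0$, the set $V(G)\setminus V(C)$ is not bad.

Let $u_1,\ldots,u_m$ be the vertices of $N(H)$ in the order in which they appear on $C$, with indices taken modulo $m$. Since $G$ is $2$-connected, we have $m\ge2$. For distinct $i$ and $j$, fix a $(u_i,u_j)$-path $P_{i,j}$ of length at least two whose internal vertices lie in $H$.

\begin{LEM}\label{lem:segments}
The cycle $C$ has the following properties.
\begin{enumerate}[(a)]
\item If $C'$ is a cycle that contains $N(H)$ and at least one vertex of $H$, then $\cl{V(C)\setminus V(C')}$ is bad.
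\item For each $i\in[1,m]$ there is a segment $X_i=V(u_i^+\oC x_i)$, lying strictly between $u_i$ and $u_{i+1}$, such that the sets $\cl{X_1},\ldots,\cl{X_m}$ are bad, pairwise remote, and remote from $V(H)$.
\end{enumerate}
\end{LEM}

\begin{proof}
(a) Let $X=V(C)\setminus V(C')$, and suppose that $\cl X$ is not bad. A connected subset of $V(G)\setminus V(C')$ lies in $V(G)\setminus V(C)$ if it avoids $X$, and it lies in $\cl X$ if it meets $X$. Thus $V(G)\setminus V(C')$ is not bad. This set is nonempty, as $G$ is not hamiltonian, so (C1) gives $\beta(V(G)\setminus V(C'))=B_0$. Since $N(H)\subseteq V(C')$, the component of $G-V(C')$ containing $B_0$ is contained in $H$. It is smaller than $H$ because $C'$ meets $H$. This contradicts (C2).

(b) Let $J_i$ be the set of vertices strictly between $u_i$ and $u_{i+1}$ on $C$. Applying (a) to the cycle $u_iP_{i,i+1}u_{i+1}\oC u_i$ shows that $\cl{J_i}$ is bad. In particular, $J_i\ne\emptyset$. Let $X_i=V(u_i^+\oC x_i)$ be the shortest initial segment of $J_i$ for which $\cl{X_i}$ is bad. No vertex of $X_i$ has a neighbor in $H$, so $\cl{X_i}$ is remote from $V(H)$.

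Call a path a \emph{link} if its two ends lie on $C$ and its internal vertices, if any, lie off $C$. For disjoint sets $Y,Z\subseteq V(C)$, the sets $\cl Y$ and $\cl Z$ are remote exactly when no link joins $Y$ to $Z$.

Suppose that $\cl{X_i}$ and $\cl{X_j}$ are not remote for some $i\ne j$. Choose a link $Q$ from a vertex $y\in X_i$ to a vertex $z\in X_j$ so that the total length of $u_i\oC y$ and $u_j\oC z$ is minimum. Let $Y$ be the part of $X_i$ before $y$, and let $Z$ be the part of $X_j$ before $z$; either may be empty. By the choice of $Q$, the sets $\cl Y$ and $\cl Z$ are remote. By the minimality of $X_i$ and $X_j$, neither of them is bad. Hence their union $\cl{Y\cup Z}$ is not bad.

The link $Q$ avoids $H$, because $y\notin N(H)$. Therefore
$$
C'=u_iP_{i,j}u_j\iC yQz\oC u_i
$$
is a cycle. It meets $H$ and satisfies $V(C)\setminus V(C')=Y\cup Z$, so it contains $N(H)$. This contradicts (a).
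\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $G$ be as in Theorem~\ref{main}, and write $\kappa=\kappa(G)$. Since $G$ is not hamiltonian, it is not complete, and so~\eqref{eqn:kappa} holds. We keep the notation $C$, $H$, $B_0$, $u_1,\ldots,u_m$ and $X_1,\ldots,X_m$ of Section 2.

\begin{CLA}\label{claim:s}
There are segments $T_i\subseteq X_i$ for $i\in[1,m]$ such that every $\cl{T_i}$ is bad and the number
$$
s:=|V(C)\setminus(T_1\cup\cdots\cup T_m)|
$$
satisfies $s\ge t(m+1)$, and also $s\ge m+2$ if $t\ge1$.
\end{CLA}

\begin{proof}
Let $S=V(C)\setminus(X_1\cup\cdots\cup X_m)$. The sets $V(H),\cl{X_1},\ldots,\cl{X_m}$ are connected and have all their neighbors on $C$. By Lemma~\ref{lem:segments}(b), these neighbors lie in $S$. So the sets induce $m+1$ components of $G-S$, and $|S|\ge t(m+1)$. If $t<1$ or $|S|\ge m+2$, we take $T_i=X_i$ for all $i$.

It remains to consider the case $t\ge1$ and $|S|=m+1$. Then $S=N(H)\cup\{w\}$ for a single vertex $w$. We may assume that $w$ lies between $u_1$ and $u_2$. Thus $w=x_1^+=u_2^-$, and $x_j^+=u_{j+1}$ for every $j\in[2,m]$.

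If $w$ had no neighbor in $\cl{X_2}\cup\cdots\cup\cl{X_m}$, then $V(H),\cl{X_2},\ldots,\cl{X_m}$ and $\{w\}$ would lie in $m+1$ different components of $G-N(H)$. This is impossible, since $G$ is $1$-tough and $|N(H)|=m$. Hence there is a link $Q$ from a vertex $z\in X_j$ to $w$ for some $j\in[2,m]$. It avoids $H$ because $z\notin N(H)$. The cycle
$$
u_2\oC zQw\iC u_{j+1}P_{j+1,2}u_2
$$
meets $H$ and contains all vertices of $C$ except for the part $T_j$ of $X_j$ after $z$. By Lemma~\ref{lem:segments}(a), the set $\cl{T_j}$ is bad. Taking $T_i=X_i$ for $i\neq j$, we obtain $s\ge|S\cup\{z\}|=m+2$.
\end{proof}

For each $i\in[1,m]$, let $B_i=\beta(\cl{T_i})$. Since $\cl{T_i}$ is bad, we have $B_i\prec B_0$. Since $\cl{T_i}\subseteq\cl{X_i}$ and $B_0\subseteq V(H)$, the sets $B_0,B_1,\ldots,B_m$ are pairwise remote.

\begin{CLA}\label{claim:nbrs}
We have $\kappa\le|N(B_i)|\le m$ for every $i\in[0,m]$. If $m=\kappa$, then $\delta(B_0)\le\delta(B_i)$ for every $i\in[1,m]$.
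\end{CLA}

\begin{proof}
The set $N(B_i)$ separates $B_i$ from every other $B_j$, so $|N(B_i)|\ge\kappa$. The set $V(H)$ is a connected subset of $V(G)\setminus V(C)$, and therefore does not precede $B_0$. By (O1), it follows that $|N(B_i)|\le|N(B_0)|\le|N(H)|=m$.

If $m=\kappa$, then all the sets $B_i$ have exactly $\kappa$ neighbors. In that case $\delta(B_0)>\delta(B_i)$ would give $B_0\prec B_i$ by (O2), contrary to $B_i\prec B_0$.
\end{proof}

For $i\in[1,m]$, put $a_i=\max\{1,\delta(B_i)-m+1\}$.

\begin{CLA}\label{claim:cycle}
It holds that $c(G)\ge s+a_1+\cdots+a_m$.
\end{CLA}

\begin{proof}
Let $i\in[1,m]$. As $B_i\prec B_0$ and $V(G)\setminus V(C)$ is not bad, the set $B_i$ meets $C$. Moreover, $B_i\cap V(C)\subseteq T_i$. Let $y_i$ be the predecessor of the first vertex of $B_i$ in $T_i$, and let $z_i$ be the successor of the last one. Then $y_i$ and $z_i$ are distinct vertices of $u_i\oC u_{i+1}$, and both belong to $N(B_i)$. The interior of $y_i\oC z_i$ is contained in $T_i$ and contains $B_i\cap V(C)$.

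By Lemma~\ref{lem:path} and Claim~\ref{claim:nbrs}, there is a $(y_i,z_i)$-path $R_i$ that has at least $a_i$ internal vertices, all of them in $B_i$. Replace $y_i\oC z_i$ by $R_i$ for every $i\in[1,m]$. The sets $B_i$ are pairwise disjoint, and their vertices on $C$ are interior to the replaced paths, so the result is a cycle. It contains the $s$ vertices of $V(C)\setminus(T_1\cup\cdots\cup T_m)$, none of which lies in any $B_i$. It also contains the internal vertices of $R_1,\ldots,R_m$.
\end{proof}

For each $i\in[0,m]$, choose $v_i\in B_i$ with $d(v_i)=\delta(B_i)$. These vertices are pairwise nonadjacent. By Claim~\ref{claim:nbrs} we have $m\ge\kappa$, so we may define
$$
I=\begin{cases}
\{v_1,\ldots,v_{\kappa+1}\} & \text{if } m>\kappa,\\
\{v_0,v_1,\ldots,v_\kappa\} & \text{if } m=\kappa.
\end{cases}
$$
Then $I$ is an independent set of $\kappa+1$ vertices.

\begin{CLA}\label{claim:count}
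For every real number $r$ with $1\le r\le\kappa$, we have $c(G)\ge s+\Delta_r(I)-(r-1)m$.
\end{CLA}

\begin{proof}
Since $r\le\kappa$, only the $\kappa$ largest degrees in $I$ contribute to $\Delta_r(I)$. If $v_0\in I$, then $v_0$ has the smallest degree in $I$ by Claim~\ref{claim:nbrs}. Hence in both cases there are real numbers $\lambda_1,\ldots,\lambda_m$ between $0$ and $1$ such that
$$
\sum_{i=1}^m\lambda_i=r\qquad\text{and}\qquad\sum_{i=1}^m\lambda_i\,d(v_i)=\Delta_r(I).
$$
As $a_i$ is the larger of $d(v_i)-m+1$ and $1$, we have
$$
a_i\ge\lambda_i\big(d(v_i)-m+1\big)+(1-\lambda_i)=\lambda_i\big(d(v_i)-m\big)+1.
$$
Summing over $i\in[1,m]$ gives $a_1+\cdots+a_m\ge\Delta_r(I)-rm+m$. The assertion now follows from Claim~\ref{claim:cycle}.
\end{proof}

By~\eqref{eqn:kappa}, we may apply Claim~\ref{claim:count} with $r=t+1$. Together with Claim~\ref{claim:s}, this gives
$$
c(G)\ge t(m+1)+\Delta_{t+1}(I)-tm=\Delta_{t+1}(I)+t,
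$$
which is (a). If $t\ge1$, then Claim~\ref{claim:count} with $r=2$ and Claim~\ref{claim:s} give
$$
c(G)\ge (m+2)+\Delta_2(I)-m=\Delta_2(I)+2,
$$
which is (b). This proves Theorem~\ref{main}. \qed

\medskip

Since $s\ge|N(H)|=m$ regardless of the toughness, Claim~\ref{claim:count} with $r=2$ also gives $c(G)\ge\Delta_2(I)$. The same argument therefore recovers Yamashita's theorem, and with it Theorem~\ref{thm:FF}.

\end{document}
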